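\documentclass[journal,10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\title{Spectral Shape of Codes on Graphs Near Capacity: The Tradeoff Between Waterfall and Error Floor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, up to a logarithmic factor, the largest minimum distance compatible with iterative decoding near the capacity of the binary erasure channel. If the design rate is within $\eps$ of capacity, then the relative minimum distance is $O(\eps\log(1/\eps))$, and beyond that weight the spectral shape is positive and grows at least linearly. The bound holds for individual codes and needs no assumption on randomness or girth. It covers every parity-check matrix. It also covers every code on a graph whose linear component codes have sublinear length and whose number of edges per bit is polynomial in $1/\eps$, including doubly-generalized, protograph, punctured and spatially coupled LDPC codes. In particular, such codes cannot approach both capacity and the Gilbert--Varshamov bound. Conversely, generalized LDPC codes with a bounded number of edges per bit are shown to reach relative minimum distance and stopping distance $\Omega(\eps)$. The best value of either parameter is therefore $\eps^{1+o(1)}$.
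\end{abstract}

\section{Introduction}

An iteratively decoded code is judged by its decoding threshold, which locates the waterfall, and by its light codewords and small stopping sets, which produce the error floor. Since Gallager's work on low-density parity-check (LDPC) codes \cite{gallager}, the latter have been studied through the \emph{spectral shape}, that is, the asymptotic exponent of the weight distribution. Generalized LDPC (GLDPC) codes \cite{tanner} and doubly-generalized LDPC (D-GLDPC) codes \cite{wang} allow arbitrary linear codes at the nodes of the graph. One aim of this freedom is to do well on both counts.

Flanagan, Paolini, Chiani and Fossorier \cite{flanagan} gave a formula for the spectral shape of an irregular D-GLDPC ensemble, and hence for the critical weight $\alpha^*$ at which it stops being negative. Their examples show the tension between the two goals. An ensemble optimized for its erasure threshold has $\alpha^*=0$, and a constrained optimization raises this only to $2.6\times10^{-3}$. A formula for a given ensemble does not say how good the compromise can be made. Can some family of graphs approach capacity while its relative minimum distance stays bounded away from zero, or even stays on the Gilbert--Varshamov (GV) bound?

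The known obstructions concern degree-two nodes and their analogues. On the binary erasure channel (BEC), the classical capacity-achieving LDPC sequences \cite{luby,shokrollahi-ca} meet the stability condition with equality in the limit. Di, Richardson and Urbanke \cite{di} showed that this forces a positive initial slope of the spectral shape and a sublinear minimum distance. Conditions for a negative slope or for linear distance were later found for D-GLDPC and other sparse-graph codes \cite{flanagan11,andriyanova}, and the rates of LDPC ensembles with linear distance were studied in \cite{pishro}. This type of obstruction can be avoided. Spatially coupled ensembles come arbitrarily close to capacity with linear distance \cite{lentmaier,kudekar}, although their relative distance tends to zero with the gap. Other converse results bound the density of the graph \cite{sason,pfister}, or the distance of codes with a fixed check weight \cite{benhaim,shangguan}. They do not separate the two goals, since LDPC codes of large degree approach both capacity and the GV bound under maximum-likelihood decoding. We know of no earlier general bound on the relative distance that tends to zero with the gap to capacity, even for LDPC ensembles without degree-two nodes.

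In this paper such a bound is proved. At gap $\eps$ the relative distance is $O(\eps\log(1/\eps))$. The bound concerns the actual weight distribution of each code, so expurgation does not evade it. It also shows that a code with good distance can be decoded near capacity only with linearly many redundant checks or guessed bits. A construction with relative distance $\Omega(\eps)$ shows that only the logarithm can be improved.

The proof has two steps. A successful run of the decoder near capacity wastes few of its inputs. From such a run we build a word of prescribed weight that violates few constraints and lies almost entirely within the erased positions. A code with large distance has too few such words for a random erasure pattern to contain one. The count of wasted inputs is related to the accounting in the Maxwell decoder \cite{measson}, and the propagation of free bits through the run is taken from inactivation decoding \cite{burshtein}. Stopping at an intermediate weight is in the spirit of energy-barrier arguments \cite{bravyi}. The construction uses the precoding idea of Raptor codes \cite{raptor}, with a weight calculation similar to Thommesen's \cite{thommesen}.

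Section~\ref{sec:prelim} defines the codes and the decoder. Section~\ref{sec:main} states the converse and its corollaries, and Section~\ref{sec:ach} states the achievability result. The converse is proved in Section~\ref{sec:proof} and the other results in Section~\ref{sec:other}. Examples and open questions follow in Sections~\ref{sec:examples} and~\ref{sec:conclusion}.

\section{Preliminaries and Notation}\label{sec:prelim}

We use Forney's normal realizations \cite{forney}. A \emph{code graph} consists of a finite set of nodes, $M$ edges each joining two distinct nodes, and a set $T$ of $N$ \emph{code bits}, each attached to one node. Edges and code bits are both called \emph{symbols}. The set of symbols incident with node $v$ is $I(v)$, and $D=\max_v|I(v)|$. Each node has a \emph{local code} $C_v$, which may be any linear subspace of $\F^{I(v)}$.

A \emph{split word} $x$ is a choice of one local codeword at every node. The split words form a vector space. We write $x_T\in\F^T$ for the values of $x$ on the code bits, and $|x|$ for the Hamming weight of $x_T$. The \emph{syndrome} $\sigma(x)\in\F^M$ records, for each edge, the sum of the values given to it by its two endpoints. An edge on which $\sigma(x)$ equals $1$ is a \emph{defect} of $x$. The code is
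\[
\mathcal C=\{x_T:\sigma(x)=0\}.
\]
Its minimum distance is $d$, and $Z(w)$ denotes the number of codewords of weight at most $w$, including the zero word. The \emph{design dimension} and \emph{design rate} are
\begin{equation}\label{eq:design}
k=\sum_v\dim C_v-M,\qquad R=k/N .
\end{equation}

For a D-GLDPC code, a variable node with generator matrix $G$ has local code $\{(u,uG)\}$, where $u$ lists its code bits, and a check node has no code bits. Then \eqref{eq:design} is the design rate used in \cite{flanagan}. A punctured variable node is a node without code bits. Nothing is assumed about how the edges are chosen, so multi-edge-type, protograph and spatially coupled codes are all included.

On the channel $\mathrm{BEC}(p)$, each code bit belongs to the erasure set $E\subseteq T$ independently with probability $p$. The \emph{iterative decoder} starts with the symbols of $T\setminus E$ known. At each step it picks a node $v$ and an unknown symbol of $I(v)$ which, on $C_v$, is a linear function of the known symbols of $I(v)$. That symbol becomes known. This is belief propagation with optimal decoding at the nodes, and the final set of known symbols does not depend on the schedule.

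The set $E$ is \emph{decodable} if all symbols become known. It is \emph{$g$-decodable} if this happens once at most $g$ further symbols, called \emph{guesses}, are declared known. The guesses may depend on $E$ in any way. They account both for the inactivations in \cite{burshtein} and for a small number of residual erasures.

A \emph{stopping set} is a nonempty set $E\subseteq T$ of which the decoder recovers no bit. The \emph{stopping distance} is the size of the smallest one. It is at most $d$, since the support of a nonzero codeword is a stopping set.

Logarithms are to base $2$, and $h$ is the binary entropy function. We put $V(M,u)=\sum_{i\le u}\binom Mi$, and recall that $V(M,u)\le(eM/u)^u$ for $1\le u\le M$.

\section{Spectral Shape Near Capacity}\label{sec:main}

For $0<p<1$, $0<\eps<1-p$ and $\Delta\ge1$, define
\begin{equation}\label{eq:omega0}
L=\log\frac1p,\qquad
\omega_0(p,\eps,\Delta)=\frac{8\eps}{L}\log\frac{2e\Delta}{\eps\sqrt p}.
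\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Consider a sequence of code graphs with $N\to\infty$, $M\le\Delta N$ and $D=o(N)$. Suppose that on $\mathrm{BEC}(p)$ the erasure set is $g$-decodable with probability at least $2^{-o(N)}$, where $g=g(N)$ and
\begin{equation}\label{eq:gap}
\liminf_{N\to\infty}\frac{k-g}{N}\ge1-p-\eps .
\end{equation}
Then, with $\omega_0=\omega_0(p,\eps,\Delta)$,
\begin{equation}\label{eq:dist}
\limsup_{N\to\infty}\frac dN\le\omega_0 .
\end{equation}
Moreover, for every $\omega>\omega_0$,
\begin{equation}\label{eq:shape}
\liminf_{N\to\infty}\frac{\log Z(\omega N)}{N}
\ge\min\Big\{1-p-\eps,\ \frac{L(\omega-\omega_0)}{16+4L}\Big\}.
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proof}, together with a finite-length version (Lemma~\ref{lem:finite}). The constants have not been optimized.

The graph enters the bound only through $\log\Delta$. By \eqref{eq:dist}, keeping a relative distance $\delta$ at gap $\eps$ would require
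\[
\Delta\ge\frac{\eps\sqrt p}{2e}\,p^{-\delta/(8\eps)},
\]
which is exponential in $1/\eps$. For codes described by a parity-check matrix, the density does not enter at all.

\begin{corollary}\label{cor:matrix}
Consider any sequence of binary $m\times N$ parity-check matrices, with no restriction on row or column weights. Suppose that the peeling decoder with $g$ guessed bits succeeds on $\mathrm{BEC}(p)$ with probability at least $2^{-o(N)}$, and that $\limsup(m+g)/N\le p+\eps$. Then \eqref{eq:dist} and \eqref{eq:shape} hold with $\Delta=1$.
\end{corollary}

If the matrices have full rank and $g=0$, then $\eps$ is the true gap to capacity. In general, $\eps N$ pays for the true gap, the redundant rows and the guesses together. Take codes of relative distance $\delta$ whose true rate is within $\eps_0$ of capacity. Peeling then needs a total of at least
\[
\Big(\frac{c_p\,\delta}{\log(2/\delta)}-\eps_0-o(1)\Big)N
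\]
redundant rows and guesses, where $c_p>0$ depends only on $p$. This applies to typical erasure patterns and to every choice of matrix. In contrast, the stopping redundancy of \cite{schwartz} concerns worst-case patterns, and \cite{zhu} studies redundant checks for random regular LDPC codes.

Next we return to the ensembles of \cite{flanagan}. Recall that if such an ensemble has threshold $p$, then for every $p'<p$ the expected fraction of code bits left erased on $\mathrm{BEC}(p')$ tends to zero \cite{mct}.

\begin{corollary}\label{cor:ensemble}
Let a D-GLDPC ensemble have design rate $R>0$, threshold $p\in(0,1-R)$ and at most $\Delta\ge1$ edges per code bit. For every $\omega>\omega_0(p,1-R-p,\Delta)$ there is a $c>0$ such that a random code of the ensemble satisfies $Z(\omega N)\ge2^{cN}$ with probability tending to one.
\end{corollary}

The average weight enumerator is then exponentially large at some weight below $\omega N$. In the notation of \cite{flanagan}, where $K_s$ is the number of code bits per variable node, this gives
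\[
\alpha^*/K_s\le\omega_0(p,1-R-p,\Delta)
\]
for every choice of component codes and type distributions. The same bound holds for the critical stopping set size.

\section{GLDPC Codes Approaching the Bound}\label{sec:ach}

For $0<p<1$ and $0<\delta<1/2$, put
\[
z=\max\Big\{2^p-1,\ \frac{\delta}{1-\delta}\Big\}<1
\]
and $\varphi(p,\delta)=\log(1+z)+\delta\log(1/z)$. Explicitly,
\begin{equation}\label{eq:phi}
\varphi(p,\delta)=
\begin{cases}
p+\delta\log\dfrac1{2^p-1},&\delta\le1-2^{-p},\\[2mm]
h(\delta),&\delta\ge1-2^{-p}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:ach}
For every $\theta\in(0,1)$ there is a sequence of GLDPC codes with design rate at least
\[
1-\varphi(p,\delta)-3\theta\delta\log(1/z),
\]
minimum distance at least $\delta N$ and stopping distance at least $c\delta N$, for which the erasure set on $\mathrm{BEC}(p)$ is decodable with probability tending to one. The graphs have $M=(\ell+1)N$ and $D=O(\log N)$. The constants $\ell$ and $c>0$ depend only on $p$, $z$ and $\theta$.
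\end{theorem}

Let $\delta^*(p,\eps,\Delta)$ be the supremum of $\liminf d/N$ over all sequences of code graphs that have $M\le\Delta N$, $D=o(N)$ and design rate at least $1-p-\eps$, and for which decoding on $\mathrm{BEC}(p)$ succeeds with probability tending to one. For small $\delta$ we have $z=2^p-1$, so $\ell$ and $c$ do not depend on $\delta$. The two theorems therefore combine as follows.

\begin{corollary}\label{cor:tradeoff}
For every $p,\theta\in(0,1)$ there is a $\Delta_0$ such that, for all $\Delta\ge\Delta_0$ and all sufficiently small $\eps$,
\[
\frac{\eps}{(1+3\theta)\log\frac1{2^p-1}}\le\delta^*(p,\eps,\Delta)
\le\frac{8\eps}{\log\frac1p}\log\frac{2e\Delta}{\eps\sqrt p}.
\]
In particular $\delta^*=\eps^{1+o(1)}$ as $\eps\to0$, provided that $\log\Delta=\eps^{-o(1)}$. The same holds for the stopping distance, with the lower bound multiplied by $c$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

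The first part of the proof is deterministic and concerns one decodable erasure set. The second part uses the randomness of the channel.

\subsection{A Word of Prescribed Weight with Few Defects}

\begin{lemma}\label{lem:word}
Let $E$ be decodable and put $W=N-k-|E|$. Let $w\ge D$ and $1\le s\le k$ be integers with $Z(w)<2^s$. Then $W\ge0$, and there is a split word $x$ such that
\begin{enumerate}
\item $w/2<|x|\le w$;
\item $x$ has at most $W+D$ defects;
\item at most $W+s$ elements of $\supp x_T$ lie outside $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Useful and wasted inputs.}
Fix a successful run of the decoder. Order all symbols by the time at which they become known, starting with $T\setminus E$ in any order. Call an unerased code bit an \emph{input} of its node. Call an edge an \emph{input} of the endpoint that did not determine it. No symbol is an input of two nodes, and there are $N-|E|+M$ inputs in all.

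An input of $v$ is \emph{wasted} if, on $C_v$, it is a linear function of the earlier symbols of $I(v)$. Otherwise it is \emph{useful}. A symbol of $I(v)$ that is not an input of $v$ was determined by $v$, so it too is a linear function of earlier symbols of $I(v)$. It follows that the useful inputs of $v$ form an information set of $C_v$. It also follows that each symbol of $I(v)$ is a linear function of the useful inputs of $v$ that are not later than it.

Let $U$ be the set of all useful inputs, so that $|U|=\sum_v\dim C_v=k+M$. Let $A$ be the set of wasted edges and $B$ the set of wasted code bits. Counting inputs gives
\begin{equation}\label{eq:count}
|A|+|B|=W,\qquad|U\cap T|=k+|A| .
\end{equation}

For a split word $x$, define $\tau(x)\in\F^U$ to equal $x_T$ on the useful code bits and $\sigma(x)$ on the useful edges. The map $\tau$ is linear. Every edge and every unerased code bit is an input, and so
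\begin{align}
\supp\sigma(x)&\subseteq A\cup(\supp\tau(x)\setminus T),\label{eq:defects}\\
\supp x_T\setminus E&\subseteq B\cup(\supp\tau(x)\cap T).\label{eq:unerased}
\end{align}

\emph{Propagating one input.}
Let $i$ be a useful input of $v$. There is a unique word of $C_v$ that equals $1$ at $i$ and $0$ at the other useful inputs of $v$. Let $y^i$ be the split word that equals this word at $v$ and is zero at all other nodes. Then $|y^i|\le D\le w$, and $y^i$ vanishes on the symbols earlier than $i$.

Let $\ch(i)$ be the set of edges $j\in U\cap I(v)$, $j\ne i$, on which the local word of $y^i$ equals $1$. All of these are later than $i$. Writing $\one_i$ for the unit vectors of $\F^U$, we have
\[
\tau(y^i)=\one_i+\sum_{j\in\ch(i)}\one_j .
\]
Working backwards in time, define
\begin{equation}\label{eq:cone}
x^i=y^i+\sum_{j\in\ch(i)}x^j,\qquad i\in U .
\end{equation}
By induction, $\tau(x^i)=\one_i$.

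\emph{A list of light words with a heavy sum.}
We now find a list of split words, each of weight at most $w$, whose sum has weight greater than $w$.

\emph{Case 1: $|x^i|\le w$ for all $i\in U$.} By \eqref{eq:count} and $s\le k$, we may choose $Q\subseteq U\cap T$ with $|Q|=|A|+s$. Consider the span of $\{x^i:i\in Q\}$. The coefficients of a word in this span are its values on $Q$. Hence the span has dimension $|A|+s$, and $x\mapsto x_T$ is injective on it. By \eqref{eq:defects}, all defects of its words lie in $A$. Imposing $|A|$ linear conditions leaves at least $2^s$ distinct codewords. Since $Z(w)<2^s$, one of them has weight greater than $w$. Take as the list the words $x^i$ that sum to it. Every sum $x$ of members of this list has $\supp\tau(x)\subseteq Q$.

\emph{Case 2: $|x^i|>w$ for some $i\in U$.} Choose the latest such $i$. Take as the list $y^i$, followed by the words $x^j$ with $j\in\ch(i)$. Each has weight at most $w$, and by \eqref{eq:cone} their sum is $x^i$. Every sum $x$ of members of this list has $\supp\tau(x)\subseteq\{i\}\cup\ch(i)$. This set has at most $D$ elements, at most one of which is a code bit.

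\emph{Choice of $x$.}
If a member of the list has weight greater than $w/2$, let $x$ be that member. Otherwise consecutive partial sums differ in weight by at most $w/2$, and we let $x$ be the first partial sum of weight greater than $w/2$. Either way, property 1 holds.

By \eqref{eq:defects}, $x$ has at most $|A|$ defects in Case 1 and at most $|A|+D$ in Case 2. By \eqref{eq:unerased}, the number of its unerased ones is at most $|B|+|A|+s$ in Case 1 and at most $|B|+1$ in Case 2. Properties 2 and 3 now follow from \eqref{eq:count}.
\end{proof}

\subsection{Counting Such Words}

\begin{lemma}\label{lem:finite}
Let $g,N_0\ge0$ and $w\ge D$ be integers, and put
\[
W=N-k-N_0+g,\qquad s=\lfloor\log Z(2w)\rfloor+1 .
\]
Suppose that $s\le k-g$. Then on $\mathrm{BEC}(p)$,
\begin{multline}\label{eq:finite}
\Pr\{E\text{ is $g$-decodable and }|E|\ge N_0\}\\
\le V(M,W+D)\;2^s\Big(\frac2{\sqrt p}\Big)^{W+s}p^{w/4}.
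\end{multline}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of vectors $x_T$, where $x$ ranges over the split words with $w/2<|x|\le w$ and at most $W+D$ defects. This set does not depend on $E$. If two such split words have the same syndrome, their code bits differ by a codeword of weight at most $2w$. Hence
\begin{equation}\label{eq:F}
|\mathcal F|\le V(M,W+D)\,Z(2w)\le V(M,W+D)\,2^s .
\end{equation}

Suppose that $E$ is $g$-decodable and $|E|\ge N_0$. For each guessed symbol, pick one incident node and restrict its local code to the words that vanish on that symbol. The new graph has design dimension $k'\ge k-g$, and its split words are split words of the original graph. In the new graph $E$ is decodable. Indeed, each guessed symbol is determined at once, and all earlier deductions remain valid on subcodes.

We have $s\le k'$ and $N-k'-|E|\le W$, and the new code has fewer than $2^s$ words of weight at most $w$. By Lemma~\ref{lem:word}, some member of $\mathcal F$ has at most $W+s$ ones outside $E$.

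Fix a member of $\mathcal F$, of weight $n>w/2$, and let $X$ be the number of its ones outside $E$. Put $\lambda=\sqrt p/(1+\sqrt p)$. Then $\sqrt p/2\le\lambda\le1$ and $p+(1-p)\lambda=\sqrt p$. By Markov's inequality,
\[
\Pr\{X\le W+s\}\le\frac{\mathbb E[\lambda^X]}{\lambda^{W+s}}
\le\Big(\frac2{\sqrt p}\Big)^{W+s}p^{n/2}.
\]
A union bound over $\mathcal F$ gives \eqref{eq:finite}.
\end{proof}

We can now prove the theorem. Fix $\omega>\omega_0$ and $\eps'\in(\eps,1)$, and put
\[
w=\lfloor\omega N/2\rfloor,\qquad N_0=\big\lceil\big(p-\tfrac12(\eps'-\eps)\big)N\big\rceil ,
\]
with $\eps'$ close enough to $\eps$ that $N_0>0$. For large $N$ we have $w\ge D$, and \eqref{eq:gap} gives $W+D\le\eps'N$. The event $|E|<N_0$ is exponentially unlikely, so the left side of \eqref{eq:finite} is at least $2^{-o(N)}$.

Let $a$ be the limit of $s/N$ along any convergent subsequence. If $a<1-p-\eps$, then eventually $s\le k-g$, and Lemma~\ref{lem:finite} applies. Taking logarithms and dividing by $N$, we obtain
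\[
0\le\eps'\log\frac{e\Delta}{\eps'}+a+(\eps'+a)\log\frac2{\sqrt p}-\frac{\omega L}8 .
\]
Letting $\eps'$ decrease to $\eps$ and using \eqref{eq:omega0} yields
\[
a\Big(2+\frac L2\Big)\ge\frac L8(\omega-\omega_0).
\]
Since $Z(\omega N)\ge2^{s-1}$, this proves \eqref{eq:shape}. The right side of \eqref{eq:shape} is positive for every $\omega>\omega_0$, and \eqref{eq:dist} follows. \hfill$\square$

\section{Proofs of the Remaining Results}\label{sec:other}

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
Let $H$ be the matrix. Form the code graph with a repetition node for each column, a single parity-check (SPC) node for each nonzero row, and an edge for each nonzero entry. Each repetition node carries one code bit. Then $k\ge N-m$, and the iterative decoder is the peeling decoder. The guesses are code bits. The restriction made in Lemma~\ref{lem:finite} therefore affects only repetition nodes, and leaves those nodes with no useful input.

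In Lemma~\ref{lem:word}, the condition $w\ge D$ served only to ensure $|y^i|\le w$. Here $|y^i|\le1$, so the condition can be dropped. It remains to count the words $x$ without reference to $M$ or $D$.

In Case 1 the defects of $x$ lie in $A$. In Case 2, if $i$ is an input of an SPC node, then $\ch(i)$ has at most one element, so $x$ has at most $W+2$ defects. If $i$ is an input of a repetition node $v$, then $y^i$ is the all-one word at $v$. List $\ch(i)$ in increasing order of row index. The word $x$ is either a single $x^j$, with at most $W+1$ defects, or a partial sum beginning with $y^i$. In the latter case, $\sigma(x)$ agrees outside $A\cup\{i\}$ with the indicator of those edges of $v$ whose row index exceeds some value.

Each entry of $Hx_T$ is the sum of $\sigma(x)$ over the edges of the corresponding row. So in all cases $Hx_T$ is within Hamming distance $W+2$ of a column of $H$ with an initial segment, possibly the whole column, set to zero. There are at most $N(m+1)V(m,W+2)$ such vectors. Two words with the same value of $Hx_T$ differ by a codeword. This number may therefore replace $V(M,W+D)$ in \eqref{eq:F} and \eqref{eq:finite}. Since $m\le N$ for large $N$, the rest of the proof goes through with $\Delta=1$.
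\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ensemble}]
By continuity, choose $p'<p$ with $\omega_0(p',1-R-p',\Delta)<\omega$. Let $\xi_N\to0$ bound the expected fraction of code bits left erased on $\mathrm{BEC}(p')$, with $\xi_N>0$. By Markov's inequality, all but a fraction $\sqrt{\xi_N}$ of the graphs leave at most $2\sqrt{\xi_N}\,N$ bits erased with probability at least $1/2$. Once these bits are guessed, the variable nodes determine all edges. Theorem~\ref{thm:main} thus applies with $g=o(N)$ to every sequence of such graphs. The lower bound \eqref{eq:shape} does not depend on the sequence, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
\emph{Construction.}
Put $\kappa=\delta\log(1/z)$ and $\eta=\theta\kappa$, and note that $\kappa\le h(\delta)\le1$. Let $\psi$ be the function of Lemma~\ref{lem:bins}. Choose an integer $\ell\ge4$ such that
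\begin{equation}\label{eq:ell}
(1+\theta)\,\psi\Big(\frac{\ell}{(1+\theta)\log(1/z)}\Big)\ge1+\frac\theta2 ,
\end{equation}
and put $\gamma=\kappa^2/(22\ell^2)$. Take $b\ge1/\eta$ and the code $C_0$ of length $b$ given by Lemma~\ref{lem:inner}. Choose $b$ so large that the failure probability in that lemma is at most $\gamma/2$, and that
\begin{equation}\label{eq:b}
4\cdot2^{-\eta b}\le\frac{\theta\gamma}4\ln\frac1z,\qquad2^{-b}\le\frac\gamma2 .
\end{equation}

Let $N$ be a multiple of $b$. Each code bit has its own repetition node. Divide these nodes into blocks of $b$, and join each block to a check node with local code $C_0$. Add $\ell$ layers, each of
\[
n=\lfloor(1+\theta)\kappa N/\ell\rfloor
\]
SPC nodes. In each layer, join every repetition node to one SPC node chosen independently and uniformly, and discard unused SPC nodes.

Then $M=(\ell+1)N$, and $D=O(\log N)$ with high probability. The number of parity checks per code bit is at most
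\[
\log(1+z)+2\eta+(1+\theta)\kappa=\varphi(p,\delta)+3\theta\kappa ,
\]
which gives the stated design rate. We take $N$ large enough that $n\ge\kappa N/\ell$.

\emph{Small sets.}
Call a nonempty set of code bits \emph{blocked} if no SPC node meets it exactly once. Stopping sets, and hence codeword supports, are blocked. By Lemma~\ref{lem:bins} and $\ell\ge4$, a given set of size $w\le n/2$ is blocked with probability at most $(2w/n)^{2w}$. For $w\le\gamma N$, the expected number of blocked sets of size $w$ is therefore at most
\[
\Big(\frac{eN}w\Big)^w\Big(\frac{2w}n\Big)^{2w}=\Big(\frac{4eNw}{n^2}\Big)^w\le2^{-w}.
\]
For each fixed $w$ this expectation tends to zero, so the sum over $w\le\gamma N$ tends to zero as well. With high probability there is no blocked set of size at most $\gamma N$.

\emph{Decoding.}
The block nodes fail independently, each with probability at most $\gamma/2$. With probability tending to one they leave at most $\gamma N$ bits erased. No subset of these bits is blocked, so the SPC nodes recover them all.

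\emph{Minimum distance.}
Let $\gamma N\le w\le\delta N$. By Lemma~\ref{lem:inner}, the number of words of weight $w$ that satisfy all block nodes is at most
\[
z^{-w}\big(1+4\cdot2^{-\eta b}\big)^{N/b}\le z^{-w}\exp\big(4\cdot2^{-\eta b}N\big).
\]
Since $\psi$ is concave with $\psi(0)=0$, we have $\psi(w/n)\ge\frac{w}{\delta N}\psi(\delta N/n)$. Also, $\delta N/n$ is at least the argument of $\psi$ in \eqref{eq:ell}, and $\ell n\ge(1+\theta)\kappa N-\ell$. Therefore
\[
\ell n\,\psi(w/n)\ge\Big(1+\frac\theta2\Big)w\log\frac1z-\ell .
\]
By Lemma~\ref{lem:bins}, a word of weight $w$ satisfies all SPC nodes with probability at most $4^\ell z^{(1+\theta/2)w}$. Using \eqref{eq:b}, the expected number of codewords of weight $w$ is at most $4^\ell z^{\theta\gamma N/4}$. Summing over $w$ shows that $d>\delta N$ with high probability.

\emph{Stopping distance.}
Let $\beta$ be as in Lemma~\ref{lem:inner}, and put $\xi=4^{-1/\beta}$. A stopping set meets each block in no bits or in more than $\beta b$ bits. The number of sets of size $w$ with this property is at most
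\[
\xi^{-w}\big(1+2^b\xi^{\beta b}\big)^{N/b}\le\xi^{-w}\exp(2^{-b}N).
\]
For $w\le\xi n/4$, each is blocked with probability at most $(\xi/2)^w$. By \eqref{eq:b}, the expected number of stopping sets of size $w$ is then at most $2^{-w}e^{\gamma N/2}$, which is exponentially small for $w\ge\gamma N$. With high probability the stopping distance is therefore at least $\xi n/4\ge c\delta N$, where $c=\xi\log(1/z)/(4\ell)$.

For large $N$, some graph has all of these properties.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Rate near $1/2$]
On $\mathrm{BEC}(1/2)$, formula \eqref{eq:omega0} with $\Delta=1$ gives $\omega_0<0.104$ at $\eps=10^{-3}$ and $\omega_0<0.013$ at $\eps=10^{-4}$. The GV distance at these rates is about $0.110$. Thus no sequence of parity-check matrices meets the GV bound and is decoded by peeling within $10^{-3}$ of capacity.

In the other direction, the $(3,6)$-regular LDPC ensemble has threshold $0.4294$ and critical weight $0.0227$. At rate $1/2$, Theorem~\ref{thm:ach} gives relative distance $0.046$ at the same erasure probability, or erasure probability $0.468$ at the same distance. It approaches the GV bound for erasure probabilities up to $0.168$.
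\end{example}

\begin{example}[Spatial coupling]
In terminated spatially coupled ensembles, both the rate loss and the relative distance are inversely proportional to the chain length \cite{lentmaier}. One might hope to keep the threshold and restore the distance by changing the termination, adding long-range edges or using generalized nodes. By Theorem~\ref{thm:main}, as long as the number of edges per bit is polynomial in $1/\eps$, no such change improves on a distance of order $\eps$ by more than a factor $O(\log(1/\eps))$.
\end{example}

\begin{example}[Role of the hypotheses]
A graph with a single node performs maximum-likelihood decoding. With a random linear local code it approaches both capacity and the GV bound, so some bound on $D$ is needed. The same decoder results from peeling on the matrix of all dual codewords. Hence the design rate cannot be replaced by the true rate unless the redundant checks are restricted.
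\end{example}

\section{Conclusion}\label{sec:conclusion}

On the BEC, the best relative minimum distance of an iteratively decoded code at gap $\eps$ from capacity lies between constant multiples of $\eps$ and $\eps\log(1/\eps)$. The same is true of the stopping distance. Generalized nodes, puncturing and spatial coupling cannot change this exponent at polynomial graph density.

Three questions are left open. The logarithm is the cost of locating the wasted edges in \eqref{eq:F}, and we do not know whether it is necessary. The proof relies on the decoder being linear and on each edge carrying one bit, so it does not cover belief propagation on other symmetric channels or with nonbinary messages. Finally, it is not known whether linearly many redundant checks of bounded weight can bring a code of fixed relative distance arbitrarily close to capacity.

\appendices
\section{Two Auxiliary Lemmas}

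Both estimates are standard, and are proved here for completeness.

\begin{lemma}\label{lem:bins}
Throw $w\ge1$ balls independently and uniformly into $n$ bins.
\begin{enumerate}
\item If $2w\le n$, the probability that no bin receives exactly one ball is at most $(2w/n)^{w/2}$.
\item The probability that every bin receives an even number of balls is at most $2\cdot2^{-n\psi(w/n)}$, where $\psi(t)=1-\log(1+e^{-2t})$.
\end{enumerate}
The function $\psi$ is concave and increases from $\psi(0)=0$ to the limit $1$.
\end{lemma}

\begin{proof}
The first event is impossible for $w=1$. For $w\ge2$, it forces all balls into some $u=\lfloor w/2\rfloor$ bins. Its probability is at most
\[
\binom nu\Big(\frac un\Big)^w\le e^u\Big(\frac un\Big)^{w-u}\le\Big(\frac{ew}{2n}\Big)^{w/2}.
\]
By Fourier inversion on $\F^n$, the second event has probability $2^{-n}\sum_i\binom ni(1-2i/n)^w$. Pairing $i$ with $n-i$ bounds this by
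\[
2^{1-n}\sum_{i\le n/2}\binom nie^{-2iw/n}\le2^{1-n}\big(1+e^{-2w/n}\big)^n .
\]
The stated properties of $\psi$ follow by differentiation.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $2^p-1\le z<1$, $\eta>0$ and $b\ge4/p$, and let $\beta\in(0,1/2)$ satisfy $h(\beta)=p/2$. There is a linear code $C_0$ of length $b$, defined by $r=\lceil(\log(1+z)+\eta)b\rceil$ parity checks, such that
\begin{enumerate}
\item $\sum_{u\in C_0\setminus\{0\}}z^{\mathrm{wt}(u)}\le4\cdot2^{-\eta b}$;
\item optimal decoding of $C_0$ on $\mathrm{BEC}(p)$ fails with probability at most $4(e^{-\eta^2b/2}+2^{-\eta b/2})$;
\item the minimum distance of $C_0$ exceeds $\beta b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the parity checks uniformly at random, so that each nonzero word is a codeword with probability $2^{-r}$. The sum in item 1 has mean at most $2^{-r}(1+z)^b\le2^{-\eta b}$.

By Hoeffding's inequality, more than $(p+\eta/2)b$ erasures occur with probability at most $e^{-\eta^2b/2}$. Since $r\ge(p+\eta)b$, a smaller erasure set supports a nonzero codeword with probability at most $2^{-\eta b/2}$.

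By Markov's inequality, items 1 and 2 each fail with probability at most $1/4$. Item 3 fails with probability at most $2^{h(\beta)b-r}\le2^{-pb/2}\le1/4$. Hence some code satisfies all three.
\end{proof}

\begin{thebibliography}{99}

\bibitem{gallager}
R.~G. Gallager, \emph{Low-Density Parity-Check Codes}. Cambridge, MA: MIT Press, 1963.

\bibitem{tanner}
R.~M. Tanner, ``A recursive approach to low complexity codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~5, 1981.

\bibitem{wang}
Y.~Wang and M.~Fossorier, ``Doubly generalized LDPC codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2006.

\bibitem{flanagan}
M.~F. Flanagan, E.~Paolini, M.~Chiani, and M.~P.~C. Fossorier, ``Spectral shape of doubly-generalized LDPC codes: Efficient and exact evaluation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.

\bibitem{luby}
M.~Luby, M.~Mitzenmacher, A.~Shokrollahi, and D.~Spielman, ``Efficient erasure correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~2, 2001.

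\bibitem{shokrollahi-ca}
P.~Oswald and A.~Shokrollahi, ``Capacity-achieving sequences for the erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~12, 2002.

\bibitem{di}
C.~Di, T.~Richardson, and R.~Urbanke, ``Weight distribution of low-density parity-check codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~11, 2006.

\bibitem{flanagan11}
M.~F. Flanagan, E.~Paolini, M.~Chiani, and M.~Fossorier, ``On the growth rate of the weight distribution of irregular doubly-generalized LDPC codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.

\bibitem{andriyanova}
I.~Andriyanova and J.-P. Tillich, ``Designing a good low-rate sparse-graph code,'' arXiv:1010.1911.

\bibitem{pishro}
H.~Pishro-Nik and F.~Fekri, ``Performance of low-density parity-check codes with linear minimum distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~1, 2006.

\bibitem{lentmaier}
M.~Lentmaier, D.~G.~M. Mitchell, G.~P. Fettweis, and D.~J. Costello, Jr., ``Asymptotically regular LDPC codes with linear distance growth and thresholds close to capacity,'' arXiv:1005.1062.

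\bibitem{kudekar}
S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, 2011.

\bibitem{sason}
I.~Sason and R.~Urbanke, ``Parity-check density versus performance of binary linear block codes over memoryless symmetric channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~7, 2003.

\bibitem{pfister}
H.~D. Pfister, I.~Sason, and R.~Urbanke, ``Capacity-achieving ensembles for the binary erasure channel with bounded complexity,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~7, 2005.

\bibitem{benhaim}
Y.~Ben-Haim and S.~Litsyn, ``Upper bounds on the rate of LDPC codes as a function of minimum distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~5, 2006.

\bibitem{shangguan}
C.~Shangguan and Y.~Yang, ``Improved rate-versus-distance upper bounds for LDPC codes,'' arXiv:2605.01213.

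\bibitem{measson}
C.~M\'easson, A.~Montanari, and R.~Urbanke, ``Maxwell construction: The hidden bridge between iterative and maximum a posteriori decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.

\bibitem{burshtein}
D.~Burshtein and G.~Miller, ``An efficient maximum-likelihood decoding of LDPC codes over the binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, 2004.

\bibitem{bravyi}
S.~Bravyi and B.~Terhal, ``A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes,'' \emph{New J. Phys.}, vol.~11, 2009.

\bibitem{raptor}
A.~Shokrollahi, ``Raptor codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~6, 2006.

\bibitem{thommesen}
C.~Thommesen, ``The existence of binary linear concatenated codes with Reed--Solomon outer codes which asymptotically meet the Gilbert--Varshamov bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~6, 1983.

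\bibitem{forney}
G.~D. Forney, Jr., ``Codes on graphs: Normal realizations,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~2, 2001.

\bibitem{schwartz}
M.~Schwartz and A.~Vardy, ``On the stopping distance and the stopping redundancy of codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, 2006.

\bibitem{zhu}
J.~Zhu, ``Limits of weight-bounded redundant checks for peeling decoding of random regular LDPC codes,'' arXiv:2610.05260.

\bibitem{mct}
T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge Univ. Press, 2008.

\end{thebibliography}
\end{document}
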